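\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Orbifold Structure of Collapsed Limits:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a pointed Gromov-Hausdorff limit of complete Riemannian $n$-manifolds whose curvature and its first $k\geq 0$ derivatives are uniformly bounded. Naber and Tian proved that $X$ is a $C^{k+1,\alpha}$ Riemannian orbifold outside a set of Hausdorff dimension at most $\min\{n-5,\dim X-3\}$. We give a short proof of this theorem, and of their characterization of orbifold points by curvature. It starts from comparison geometry, harmonic coordinates and basic facts on compact linear groups, and uses no structure theorem from the theory of collapse.
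\end{abstract}

\section{Introduction}

This paper concerns limits $(M^n_i,g_i)\stackrel{GH}{\to}(X,d)$ of manifolds with bounded curvature, and the question of how much of $X$ is a Riemannian orbifold. Fukaya showed in \cite{F1} that $X$ is locally the quotient of a Riemannian ball by a local Lie group with nilpotent Lie algebra, and in \cite{F2} that $X$ is an orbifold if $\dim X=n-1$. The sharp general answer is due to Naber and Tian \cite{NT}, who combined it with \cite{CT} to describe limits of Einstein four manifolds. Their proof smooths the metrics and applies the fibration theorem of \cite{CFG} to the frame bundles. It then uses the almost flat manifold theorem to reduce to torus actions, analyzes these, and treats finite extensions by a lifting theorem for isometries of orbifolds.

Part of this can be shortened using the work of Lytchak and Thorbergsson \cite{LT}. For an isometric action on a smooth Riemannian manifold, they show that the orbifold points of the quotient are those with polar slice representation, and that these include all strata of codimension at most two. To reach the theorem of \cite{NT} in this way one still needs a Lie structure and slices for a local group of isometries of a metric that may be only $C^{1,\alpha}$ (see \cite{F1}, \cite{Pe}). One must also avoid losing derivatives, and for the bound $n-5$ one needs the theorem of \cite{F2}.

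Here we prove everything directly. The main point is that the limiting local group need not be constructed, let alone shown to be Lie or nilpotent. In harmonic coordinates the displacement $\gamma-\id$ of a local isometry is a harmonic function, and one compactness argument then produces a slice of full regularity.

We use the terminology of \cite{NT}. Fix $0\leq k\leq\infty$ and $0<\alpha<1$. H\"older classes are understood locally, and mean $C^\infty$ when $k=\infty$.

\begin{definition}
Given positive numbers $A_j$, $0\leq j\leq k$, a Riemannian manifold is $\{A\}^k_0$-regular at $p$ if each ball $B_r(p)$ with $r<\pi A_0^{-1/2}$ has compact closure, and on it $|\sec|\leq A_0$ and $|\nabla^jRm|\leq A_j$ for $1\leq j\leq k$. It is $\{A\}^k_0$-regular if this holds for all $p$.
\end{definition}

\begin{definition}
A point of a metric space is an orbifold point if it has a neighborhood isometric to an open subset of a Riemannian orbifold with a $C^{k+1,\alpha}$ metric. The local groups may contain reflections.
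\end{definition}

Dimensions of metric spaces are Hausdorff dimensions, and a set of negative dimension is empty. The main theorem is the following.

\begin{theorem}[Naber-Tian]\label{thm_main}
Suppose $(X,d,p_\infty)$ is the pointed Gromov-Hausdorff limit of $\{A\}^k_0$-regular manifolds $(M^n_i,g_i,p_i)$. Then the set $B\subseteq X$ of nonorbifold points satisfies
\[
\dim B\leq\min\{n-5,\ \dim X-3\}.
\]
Thus $X$ is a $C^{k+1,\alpha}$ Riemannian orbifold whenever $n\leq4$.
\end{theorem}

\begin{remark}\label{rem_local}
If the $M_i$ are $\{A\}^k_0$-regular only at $p_i$, the proof gives the same bound for the part of $B$ at distance less than $\pi A_0^{-1/2}$ from $p_\infty$.
\end{remark}

The local quotient structure stratifies $X$ by Riemannian manifolds (see Section \ref{sec_curv}). The curvature is called stratified bounded at $p$ if the curvatures of all the strata are bounded near $p$. One further paragraph of argument gives the second theorem of \cite{NT}.

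\begin{theorem}[Naber-Tian]\label{thm_main2}
In the setting of Theorem \ref{thm_main} let $k\geq1$. Then the orbifold points of $X$ are exactly the points at which the curvature is stratified bounded.
\end{theorem}

The paper is arranged as follows. Section \ref{sec_limit} writes $X$ locally as $V/K$ for a compact linear group $K$, where $\dim V\leq n-1$ unless $K$ is trivial. It begins with the unwrapping by the exponential map used in \cite{F1}. It also adapts the Cartan-von Neumann proof of the closed subgroup theorem, Bochner's linearization, and the use of harmonic functions to control isometries as in \cite{Ta}. Section \ref{sec_quot} shows that any such quotient is an orbifold outside codimension three, and Section \ref{sec_curv} treats its curvature. The strategy of these two sections is that of \cite{LT}, including the metric on a section and the blow up argument. The results needed are proved here, in finite regularity and for disconnected groups. Section \ref{sec_proof} deduces the two theorems. All quotient metrics come from one lemma, which is proved in Appendix \ref{sec_app} and is independent of the rest.

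The following variant of an example in \cite{NT} is useful to keep in mind.

\begin{example}
Divide $\mathbb{C}^2\times\R$ by the screw motion $(z,t)\mapsto(e^{2\pi\sqrt{-1}/j}z,\,t+j^{-2})$. As $j\to\infty$ these flat $5$-manifolds converge to $\mathbb{C}^2/S^1$, the cone over a $2$-sphere of radius $\frac12$. The curvature is unbounded near the vertex, so both bounds of Theorem \ref{thm_main} are attained. Lemma \ref{lem_free} is what prevents this cone from being such a limit of $4$-manifolds.
\end{example}

\section{Local Structure of the Limit}\label{sec_limit}

\begin{definition}
A linear model $(V,K,h)$ at $p\in X$ consists of a Euclidean space $V$, a compact group $K\leq O(V)$, and a $K$-invariant $C^{k+1,\alpha}$ metric $h$ on a ball $D$ about $0\in V$, together with an isometry from a neighborhood of $[0]$ in $(D,h)/K$ onto a neighborhood of $p$ which takes $[0]$ to $p$.
\end{definition}

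A linear model with $K$ finite is an orbifold chart. This section is devoted to the following result.

\begin{theorem}\label{thm_model}
Let $(M^n_i,g_i,p_i)\stackrel{GH}{\to}(X,d,p)$. Assume that for some $\rho>0$ the balls $B_\rho(p_i)$ have compact closure and carry uniform bounds on $\nabla^jRm$ for $0\leq j\leq k$. Then there is a linear model $(V,K,h)$ at $p$ in which either $K$ is trivial or $\dim V\leq n-1$.
\end{theorem}

We start from two standard facts. First, if $g_i$ is pulled back by $\exp_{p_i}$ to a small ball of fixed radius in $T_{p_i}M_i$, then its injectivity and convexity radii near the origin have a uniform lower bound \cite[\S4]{CGT}. Second, such a bound together with the curvature bounds gives harmonic coordinates on a ball of uniform size, in which the metric is uniformly bounded in $C^{k+1,\alpha}$ \cite{JK}, \cite{HH}.

Write $D_r$ for the Euclidean $r$-ball about $0\in\R^n$, and fix a small $\epsilon=\epsilon(n)$. After multiplying all metrics by one large constant we thus have local isometries $\pi_i:(D_{20},g_i)\to M_i$, with $\pi_i(0)=p_i$, such that:
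\begin{enumerate}
\item The coordinates are $g_i$-harmonic, $g_i(0)=\delta$, $\|g_i-\delta\|_{C^1}\leq\epsilon$, and the $g_i$ are bounded in $C^{k+1,\alpha}$.
\item All $g_i$-geodesics minimize, and for $a\in D_5$ the squared distance $d_i(a,\cdot)^2$ is smooth and strictly convex along geodesics in $D_5$.
\end{enumerate}
Along a subsequence, $g_i$ converges in $C^1$ to a $C^{k+1,\alpha}$ metric $g$, and $\pi_i$ converges to a $1$-Lipschitz map $\pi:(D_{20},g)\to X$. Put
\[
\Omega=\{x: d_g(0,x)<3\}\subseteq D_4 .
\]
By (2) and passage to the limit, any two points of $\Omega$ are joined by a shortest curve lying in $\Omega$.

Curves of length at most $15$ starting at $\pi_i(x)$, $x\in D_1$, have unique lifts starting at $x$. Hence $\pi$ is a submetry near $0$, in the sense of Appendix \ref{sec_app}. For the same reason,
\begin{equation}\label{eq_lift}
x,y\in D_1,\ \pi(x)=\pi(y)\quad\Longrightarrow\quad \pi_i(x)=\pi_i(y_i)\text{ for some }y_i\to y .
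\end{equation}
If $x,y\in D_{1/4}$ and $\pi_i(x)=\pi_i(y)$, then lifting $\pi_i$ along the segments issuing from $x$ gives a \emph{deck map} $\gamma:D_{10}\to D_{20}$ with $\pi_i\gamma=\pi_i$ and $\gamma(x)=y$. It is a local isometry, so by (2) it preserves distances on $D_4$. By uniqueness of lifts, a deck map with a fixed point is the identity.

\begin{definition}
A symmetry is a distance preserving $C^2$ map $\gamma:\Omega\to D_5$ with $\gamma^*g=g$ and $\pi\gamma=\pi$. We denote by $K$ the set of symmetries fixing $0$.
\end{definition}

Isometries pull harmonic functions back to harmonic functions. So the components of a symmetry, like those of the identity, solve
\begin{equation}\label{eq_harm}
g^{ab}\partial_a\partial_b w=0 .
\end{equation}
By the interior Schauder estimates \cite[Ch.~6]{GT}, a uniformly bounded family of solutions is bounded in $C^{k+2,\alpha}$ on compact sets. The same applies to deck maps, with $g_i$ in place of $g$. With \eqref{eq_lift} and the Arzel\`a-Ascoli theorem this shows that \emph{any two points of $D_{1/4}$ in one fiber of $\pi$ are related by a symmetry}. It also shows that $K$ is compact. Each element of $K$ maps the compact metric balls about $0$ in $\Omega$ isometrically into themselves, hence onto themselves, so $K$ is a group.

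For a symmetry $\gamma$ set $\|\gamma\|=\sup_{z\in\Omega}d_g(\gamma z,z)$. This quantity is controlled on a compact subset of $\Omega$:

\begin{lemma}\label{lem_rigid}
Every symmetry satisfies $\|\gamma\|\leq24\sup_{|a|\leq1}d_g(\gamma a,a)$.
\end{lemma}
\begin{proof}
Let $|a|\leq1$. By (1), $g_i$-geodesics have Euclidean curvature $O(\epsilon)$, so on $D_5\setminus\{a\}$ the differentials of $d_i(\cdot,a)$ and $|\cdot-a|$ differ by $O(\epsilon)$. For small $\epsilon$ the function $d_g(\cdot,a)-|\cdot-a|$ is therefore $\frac1{12}$-Lipschitz on $D_5$.

Let $y=\gamma z\neq z$. One of the two points $a=\pm(z-y)/|z-y|$ satisfies $\big||z-a|^2-|y-a|^2\big|\geq2|z-y|$, and hence $\big||z-a|-|y-a|\big|\geq\frac16|z-y|$. Thus
\[
\tfrac1{12}|z-y|\leq|d_g(z,a)-d_g(y,a)|=|d_g(y,\gamma a)-d_g(y,a)|\leq d_g(\gamma a,a).\qedhere
\]
\end{proof}

Call a $C^1$ vector field $\xi$ \emph{vertical} if $\pi$ is constant along its integral curves. This is equivalent to the linear condition
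\begin{equation}\label{eq_vert}
dF(\xi)=0\text{ wherever $F$ is differentiable, for all }F=d(q,\pi(\cdot)),\ q\in X .
\end{equation}
Necessity is clear, and sufficiency follows from the theorems of Rademacher and Fubini in a flow box. Define
\[
T=\{\xi(0):\xi\text{ is a vertical $C^{k+1,\alpha}$ field on }\Omega\},\qquad V=T^\perp .
\]
These subspaces are invariant under the differentials $\kappa'=d\kappa(0)\in O(n)$, $\kappa\in K$. Choose vertical $C^{k+1,\alpha}$ fields $\eta_e$, depending linearly on $e\in T$, with $\eta_e(0)=e$. Using the Haar probability measure of $K$, put
\[
u(x)=\int_K(\kappa')^{-1}\kappa(x)\,d\kappa,\qquad \xi_e=\int_K\kappa^*\eta_{\kappa'e}\,d\kappa .
\]
Then $du(0)=\id$ and $u\circ\kappa=\kappa'\circ u$. So on a small metric ball about $0$ the map $u$ is a $C^{k+2,\alpha}$ chart in which $K$ acts linearly. The fields $\xi_e$ are vertical and $C^{k+1,\alpha}$, and they satisfy $\xi_e(0)=e$ and $\kappa_*\xi_e=\xi_{\kappa'e}$.

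Let $S=u^{-1}(V)$ in this chart. It is a $K$-invariant submanifold tangent to $V$ at $0$. The key step is that $S$ is a slice.

\begin{lemma}\label{lem_slice}
Two points of $S$ near $0$ with the same image under $\pi$ lie in the same $K$-orbit.
\end{lemma}
\begin{proof}
Otherwise there are points $s_j,s_j'\to0$ of $S$ in different $K$-orbits, and symmetries $\gamma_j$ with $\gamma_js_j=s_j'$. Replacing $\gamma_j$ by $\gamma_j\kappa_j$ and $s_j$ by $\kappa_j^{-1}s_j$ for suitable $\kappa_j\in K$, we arrange that
\[
t_j:=\|\gamma_j\|=\min_{\kappa\in K}\|\gamma_j\kappa\| .
\]
We have $t_j>0$ since $s_j\neq s_j'$. A subsequence of the $\gamma_j$ converges uniformly to an element of $K$, and along it $t_j\to0$ by minimality.

The maps $w_j=(\gamma_j-\id)/t_j$ are uniformly bounded solutions of \eqref{eq_harm}. A subsequence therefore converges in $C^2$ on compact sets to a $C^{k+2,\alpha}$ vector field $\xi$ on $\Omega$. Linearizing $\gamma_j^*g=g$ shows that $\xi$ is a Killing field, and linearizing $F\circ\gamma_j=F$ gives \eqref{eq_vert}. So $\xi$ is vertical and $\xi(0)\in T$. On the other hand
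\[
\xi(0)=\lim w_j(s_j)=\lim\frac{s_j'-s_j}{t_j}\in T_0S=V .
\]
Hence $\xi(0)=0$.

The flow $\phi_t$ of $\xi$ thus preserves the metric balls about $0$, and so is defined on $\Omega$ for all time. It preserves $g$ and $\pi$, and it preserves $d_g$ because $\Omega$ is convex. So $\phi_t\in K$. Uniformly on compact sets, both $\gamma_j$ and $\phi_{t_j}$ equal $\id+t_j\xi+o(t_j)$. Lemma \ref{lem_rigid} now gives $\|\gamma_j\phi_{-t_j}\|=o(t_j)$, which contradicts the minimality of $t_j$.
\end{proof}

The bound on $\dim V$ comes from the fact that deck maps have no fixed points, through the usual center of mass argument \cite{Ka}.

\begin{lemma}\label{lem_free}
If $T=0$, then $\pi$ is injective near $0$.
\end{lemma}
\begin{proof}
Here $S$ is a neighborhood of $0$, so by Lemma \ref{lem_slice} we have $\pi^{-1}(p)\cap\bar D_r=\{0\}$ for some $0<r<\frac14$. The finite sets $Z_i=\pi_i^{-1}(p_i)\cap\bar D_r$ then shrink to $0$. Let $i$ be large, let $z\in Z_i$, and let $\gamma$ be the deck map with $\gamma(0)=z$. It preserves distances and $\pi_i$, so it maps $Z_i$ into $Z_i$ and hence permutes it. It therefore fixes the minimum point of $\sum_{a\in Z_i}d_i(a,\cdot)^2$, which is close to $0$ and is unique by (2). So $\gamma=\id$, and $Z_i=\{0\}$.

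Now let $x,y\in D_{r/3}$ satisfy $\pi_i(x)=\pi_i(y)$. The deck map taking $x$ to $y$ takes $0$ into $Z_i$, so it is the identity. Thus $\pi_i$ is injective on $D_{r/3}$ for large $i$, and by \eqref{eq_lift} so is $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_model}]
In the chart $u$ the metric $g$ is $C^{k+1,\alpha}$, the group $K$ acts orthogonally, and $S$ is a neighborhood of $0$ in $V$. For $s\in V$ near $0$ the spaces $E_s=\{\xi_e(s):e\in T\}$ form a $K$-invariant $C^{k+1,\alpha}$ family of complements to $V$, spanned by vertical fields. By Lemma \ref{lem_slice} we can apply Lemma \ref{lem_red} with $P=1$, and we obtain a linear model $(V,K|_V,h)$ at $p$. If $\dim V=n$, then $K|_V$ is trivial by Lemma \ref{lem_free}.
\end{proof}

\section{Geometry of Linear Quotients}\label{sec_quot}

Let $K\leq O(V)$ be compact, with Lie algebra $\kk$ and fixed subspace $V^K$. For $v\in V$ let $K_v$ be the isotropy group and $N_v=(\kk v)^\perp$ the normal space to the orbit. The cohomogeneity of $K$ is $m=\min_v\dim N_v$, and $v$ is \emph{regular} if $\dim N_v=m$. In this section we prove:

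\begin{theorem}\label{thm_quot}
If there is a linear model $(V,K,h)$ of cohomogeneity $m$ at $p\in X$, then the nonorbifold points in some neighborhood of $p$ form a set of dimension at most $m-3$.
\end{theorem}

We use the slice and principal orbit theorems for compact groups \cite{Br}, in the following form. Two points of $v+N_v$ near $v$ lie in one $K$-orbit only if they lie in one $K_v$-orbit, and $K_v$ acts on $N_v$ with cohomogeneity $m$. The principal orbits fill an open dense set of regular points, whose quotient is an $m$-manifold.

\begin{lemma}\label{lem_near}
For each $v\in V$ near $0$ there is a linear model $(N_v,K_v|_{N_v},h')$ at $[v]\in X$.
\end{lemma}
\begin{proof}
Let $\mathfrak m\subseteq\kk$ be a $K_v$-invariant complement to the Lie algebra of $K_v$. For small $s\in N_v$ the spaces $E_s=\mathfrak m(v+s)$ are complements to $N_v$, spanned by action fields. Move the origin to $v$ and apply Lemma \ref{lem_red} to the subspace $N_v$ and the group $K_v$, with $P=1$.
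\end{proof}

\begin{definition}
The action of $K$ is polar if for some regular $v$ the space $\Sigma=N_v$ satisfies $\langle Ax,y\rangle=0$ for all $A\in\kk$ and $x,y\in\Sigma$.
\end{definition}

The next lemma corresponds to the implication $(3)\Rightarrow(4)$ of \cite[Theorem 1.1]{LT}. The finite group in its proof is the generalized Weyl group of \cite{PT}.

\begin{lemma}\label{lem_polar}
If the action of $K$ is polar, then $p$ is an orbifold point.
\end{lemma}
\begin{proof}
Let $P(x)$ be the sum of the squares of the minors of order $\dim V-m$ of the linear map $\kk\to V$, $A\mapsto Ax$. The polynomial $P$ is nonzero exactly at the regular points. These form a $K$-invariant set which meets $\Sigma$, so they are dense in $\Sigma$. At a regular $s\in\Sigma$ we have $\kk s=\Sigma^\perp$, by polarity and a dimension count.

Let $W=\{\kappa\in K:\kappa\Sigma=\Sigma\}$. The Lie algebra of this compact group maps $\Sigma$ into $\Sigma\cap\Sigma^\perp=0$, so $W|_\Sigma$ is finite.

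Let $s\in\Sigma$ be regular, let $x\in V$, and let $\kappa x$ be a point of $Kx$ nearest to $s$ in the Euclidean distance. Then $0=\langle A\kappa x,s\rangle=-\langle\kappa x,As\rangle$ for all $A\in\kk$, so $\kappa x\in\Sigma$. Thus every orbit meets $\Sigma$. If $x$ is itself a regular point of $\Sigma$, then $\kappa\Sigma^\perp=\kappa\,\kk x=\kk\,\kappa x=\Sigma^\perp$, so $\kappa\in W$. Hence
\[
\operatorname{dist}(s,Kx)=\operatorname{dist}(s,Wx)
\]
for regular $s,x\in\Sigma$, and by continuity for all $s,x\in\Sigma$. So each $K$-orbit meets $\Sigma$ in exactly one $W$-orbit.

Lemma \ref{lem_red} now applies to the subspace $\Sigma$, the group $W$, the constant family $E_s=\Sigma^\perp$ and the polynomial $P$. It gives a linear model at $p$ with the finite group $W|_\Sigma$.
\end{proof}

\begin{lemma}\label{lem_skew}
If $\dim V^K\geq m-2$, then the action of $K$ is polar.
\end{lemma}
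\begin{proof}
We may assume $\kk\neq0$, so that a regular point $v$ does not lie in $V^K$. For $A\in\kk$ consider the skew form $\langle Ax,y\rangle$ on the $m$-dimensional space $N_v$. Its kernel contains $V^K\oplus\R v$, so its rank is at most one. A skew form has even rank, so this one vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_quot}]
We use induction on $c=\dim V-\dim V^K$. If $\dim V^K\geq m-2$, which includes the case $c=0$, then the last two lemmas show that all points near $p$ are orbifold points.

Otherwise the image of $V^K$ in $X$ has dimension at most $m-3$. Every other point near $p$ is $[v]$ for some $v\notin V^K$, and Lemma \ref{lem_near} gives a model there of cohomogeneity $m$. The group $K_v$ fixes $V^K\oplus\R v\subseteq N_v$, so this model has a smaller value of $c$. By induction the estimate holds in a neighborhood of $[v]$, and countably many such neighborhoods cover all these points.
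\end{proof}

\section{Geometry of Linear Quotients II}\label{sec_curv}

This section is needed only for Theorem \ref{thm_main2}, and we assume $k\geq1$. In a linear model the strata are the components of the sets of orbits of a given type, with their quotient Riemannian metrics. They do not depend on the quotient presentation, because the dimension of the stratum through $[v]$ is that of the largest Euclidean factor of the tangent cone $N_v/K_v$. Their metrics are $C^2$, so their curvatures are determined by the distance function. Since $h_0$ is $K$-invariant, we may take it as the inner product of $V$.

\begin{prop}\label{prop_curv}
If the action of $K$ is not polar, then the sectional curvature of the principal stratum is unbounded above near $p$.
\end{prop}
\begin{proof}
Let $v$ lie on a principal orbit, and choose $A\in\kk$ and $x,y\in N_v$ with $\langle Ax,y\rangle\neq0$. The $1$-form $\theta_z=\langle Az,\cdot\rangle$ annihilates the horizontal distribution $z\mapsto N_z$, while $d\theta(x,y)=2\langle Ax,y\rangle\neq0$. So the integrability tensor is nonzero at $v$. By O'Neill's formula, $(V,h_0)/K$ has a positive sectional curvature at $[v]$.

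As $\lambda\to0$, the metrics $z\mapsto h_{\lambda z}$ converge to $h_0$ in $C^2$ near $v$, and hence their quotient metrics converge in $C^2$ near $[v]$. Scaling back, $X$ has a sectional curvature at $[\lambda v]$ which is at least a fixed positive multiple of $\lambda^{-2}$.
\end{proof}

\section{Proof of Theorems \ref{thm_main} and \ref{thm_main2}}\label{sec_proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $p$ be a point of $X$, or of the ball in Remark \ref{rem_local}. Applying Theorem \ref{thm_model} to points of $M_i$ converging to $p$, we get a linear model $(V,K,h)$ at $p$. Its cohomogeneity $m$ is the dimension of the principal stratum, so $m\leq\dim X$. If $K$ is finite, then $p\notin B$. If $K$ is infinite, then some orbit has positive dimension and $\dim V\leq n-1$, so $m\leq n-2$. By Theorem \ref{thm_quot} the part of $B$ near $p$ then has dimension at most
\[
m-3\leq\min\{n-5,\ \dim X-3\}.
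\]
Countably many of these neighborhoods cover $B$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main2}]
Take a linear model at $p$. If the curvature is stratified bounded at $p$, or just bounded above on the principal stratum near $p$, then the action is polar by Proposition \ref{prop_curv}. So $p$ is an orbifold point by Lemma \ref{lem_polar}. Conversely, the metric of a $C^{k+1,\alpha}$ orbifold chart has locally bounded curvature. The strata lift to open subsets of fixed point sets of groups of isometries. These are totally geodesic, so they obey the same bound.
\end{proof}

\appendix
\section{Quotient Metrics}\label{sec_app}

Here we show how to replace a quotient of a Riemannian ball by a quotient of a linear subspace, with no loss of regularity. The lemma takes the place of both the metric slice theorem in \cite[Appendix A]{NT} and the construction of the metric on a section in \cite{LT}.

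Let $U$ be a neighborhood of $0$ in a Euclidean space, with a $C^{k+1,\alpha}$ metric $g$. A map $\pi:U\to X$ is a \emph{submetry near $0$} if there is $r>0$ such that $\pi(\bar B_t(x))=\bar B_t(\pi(x))$ whenever $|x|,t<r$. As before, a $C^1$ vector field is vertical if $\pi$ is constant along its integral curves.

\begin{lemma}\label{lem_red}
Let $\pi:(U,g)\to X$ be a submetry near $0$, and let $p=\pi(0)$. Let $K$ be a compact group of orthogonal maps preserving $g$, $\pi$ and a linear subspace $V$. Let $E_s$, for $s\in V$ near $0$, be a $K$-invariant $C^{k+1,\alpha}$ family of linear complements to $V$, and let $P$ be a polynomial with $P|_V\not\equiv0$. Assume that the following hold near $0$.
\begin{enumerate}
\item[(a)] Points of $V$ with the same image under $\pi$ lie in the same $K$-orbit.
\item[(b)] $\pi$ maps neighborhoods of $0$ in $V$ onto neighborhoods of $p$.
\item[(c)] The set $\{P=0\}$ is a union of fibers of $\pi$. If $s\in V$ and $P(s)\neq0$, then $E_s$ is spanned by the values at $s$ of some vertical fields.
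\end{enumerate}
Then $(V,K|_V,h)$ is a linear model at $p$, where
\[
h_s(w,w)=\min_{e\in E_s}g_s(w+e,w+e),\qquad w\in V .
\]
When $P=1$, condition (b) follows from (c).
\end{lemma}

\begin{proof}
The metric $h$ is $K$-invariant. It is $C^{k+1,\alpha}$ because $h_s$ is a smooth function of $g_s$ and $E_s$.

Let $s\in V$ with $P(s)\neq0$. Let $\phi^1,\dots,\phi^l$ be the flows of vertical fields whose values at $s$ form a basis of $E_s$. Then
\[
\Psi(t,w)=\phi^1_{t_1}\circ\dots\circ\phi^l_{t_l}(w),\qquad t\in\R^l,\ w\in V,
\]
is a $C^1$ diffeomorphism near $(0,s)$, and $\pi\Psi(t,w)=\pi(w)$. If $P=1$ we may take $s=0$, and (b) follows.

By (a) and (b), for a small closed ball $D\subseteq V$ the map $\pi$ induces a homeomorphism of $D/K$ onto a neighborhood $Y$ of $p$. Let $d'$ be the distance on $Y$ coming from $(D,h)/K$. We must show that $d=d'$ near $p$. Both $\pi:(U,g)\to(X,d)$ and $\pi:(D,h)\to(Y,d')$ are submetries near $0$.

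We compare the two distances by means of the slope
\[
|\nabla f|(x)=\limsup_{t\to0}\ t^{-1}\sup_{\bar B_t(x)}|f-f(x)| ,
\]
which is unchanged under pullback by a submetry. Let $f$ be continuous on $Y$, let $F=f\circ\pi$, and let $s$ be as above. In $C^1$ coordinates, a slope at $s$ depends on the Riemannian metric only through its value at $s$. In the coordinates $\Psi$ the function $F$ does not depend on $t$, and the projection to $V$ along $E_s$ maps the unit ball of $g_s$ onto that of $h_s$. Hence $F$ and $F|_V$ have the same slope at $s$, for $g$ and $h$ respectively. By (b) and (c), every $x$ near $0$ with $P(x)\neq0$ lies in the fiber of such a point $s$. Therefore
\begin{equation}\label{eq_slope}
|\nabla f|_d(\pi(x))=|\nabla f|_{d'}(\pi(x))\quad\text{for all $x$ near $0$ with }P(x)\neq0 .
\end{equation}

Now take $f=d'(q,\cdot)$ with $q\in Y$. By \eqref{eq_slope}, $F$ has slope at most $1$ off $\{P=0\}$, in a neighborhood of $0$ which does not depend on $q$. A polygonal path with vertices off $\{P=0\}$ meets this set only finitely often, so along it the continuous function $F$ changes by at most the $g$-length. Any $C^1$ curve can be approximated by such paths, in its endpoints and its length. So $F$ is $1$-Lipschitz near $0$. Since $\pi$ is a submetry, it follows that $d'(q,q')\leq d(q,q')$ for all $q,q'$ near $p$.

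The same argument in $(D,h)$, with $f=d(q,\cdot)$ and the nonzero polynomial $P|_V$, gives $d\leq d'$ near $p$.
\end{proof}

\begin{thebibliography}{CGT}

\bibitem[Br]{Br} G. Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem[CFG]{CFG} J. Cheeger, K. Fukaya and M. Gromov, \emph{Nilpotent structures and invariant metrics on collapsed manifolds}, J. Amer. Math. Soc. 5 (1992), 327--372.

\bibitem[CGT]{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.

\bibitem[CT]{CT} J. Cheeger and G. Tian, \emph{Curvature and injectivity radius estimates for Einstein 4-manifolds}, J. Amer. Math. Soc. 19 (2006), 487--525.

\bibitem[F1]{F1} K. Fukaya, \emph{A boundary of the set of the Riemannian manifolds with bounded curvatures and diameters}, J. Differential Geom. 28 (1988), 1--21.

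\bibitem[F2]{F2} K. Fukaya, \emph{Hausdorff convergence of Riemannian manifolds and its applications}, Adv. Stud. Pure Math. 18-I (1990), 143--238.

\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem[HH]{HH} E. Hebey and M. Herzlich, \emph{Harmonic coordinates, harmonic radius and convergence of Riemannian manifolds}, Rend. Mat. Appl. (7) 17 (1997), 569--605.

\bibitem[JK]{JK} J. Jost and H. Karcher, \emph{Geometrische Methoden zur Gewinnung von a-priori-Schranken f\"ur harmonische Abbildungen}, Manuscripta Math. 40 (1982), 27--77.

\bibitem[Ka]{Ka} H. Karcher, \emph{Riemannian center of mass and mollifier smoothing}, Comm. Pure Appl. Math. 30 (1977), 509--541.

\bibitem[LT]{LT} A. Lytchak and G. Thorbergsson, \emph{Curvature explosion in quotients and applications}, J. Differential Geom. 85 (2010); arXiv:0709.2607.

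\bibitem[NT]{NT} A. Naber and G. Tian, \emph{Geometric structures of collapsing Riemannian manifolds I}, arXiv:0804.2275.

\bibitem[PT]{PT} R. Palais and C.-L. Terng, \emph{A general theory of canonical forms}, Trans. Amer. Math. Soc. 300 (1987), 771--789.

\bibitem[Pe]{Pe} F. Pediconi, \emph{A local version of the Myers-Steenrod Theorem}, arXiv:1906.02988.

\bibitem[Ta]{Ta} M. Taylor, \emph{Existence and regularity of isometries}, Trans. Amer. Math. Soc. 358 (2006), 2415--2423.

\end{thebibliography}

\end{document}
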